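\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{algorithm}[thm]{Algorithm}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}
\title{Laurent Inversion via Graded Rings}
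\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the embedding theorem of Coates--Kasprzyk--Prince, which places a toric Fano variety $X_P$ inside the toric variety determined by a scaffolding of the polytope~$P$. The proof compares two graded rings by means of one linear identity. For every scaffolding we obtain the embedding in the sense of the original proof, as a pullback of fans, and show that it is the normalisation of its image. When the shape of the scaffolding is smooth it is a closed immersion, induced by a surjection onto the anticanonical ring of $X_P$. We show that for a singular shape there may be no closed immersion at all, and we determine exactly the shapes for which the construction always gives one.
\end{abstract}
\maketitle

\section{Introduction}

Mirror Symmetry suggests that Fano varieties can be classified by classifying certain Laurent polynomials~\cite{CCGGK}. To carry this out one needs a way to pass from a polynomial back to a variety. \emph{Laurent inversion}, due to Coates--Kasprzyk--Prince~\cite{CKP}, is such a method, and it has been used to construct del~Pezzo surfaces, Fano threefolds, and $\QQ$-Fano threefolds~\cite{Cavey--Prince,Prince:threefolds,Heuberger}. Its input is a \emph{scaffolding} of a Fano polytope $P$: a presentation of $P$ as the convex hull of translated polytopes of nef divisors on a toric variety $Z$, the \emph{shape}. Its output is a toric variety $Y_\omega$, inside which one hopes to smooth the toric Fano variety $X_P$. The method rests on the theorem that $X_P$ embeds in $Y_\omega$~\cite[Theorem~5.5]{CKP}.\footnote{All references to~\cite{CKP} are to the arXiv version of July 2017.} There are two things to ask of such an embedding:
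\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item is the fan of $X_P$ the pullback of the fan of $Y_\omega$ to a saturated sublattice?\label{q:A}
\item is the resulting morphism $X_P\to Y_\omega$ a closed immersion?\label{q:B}
\end{enumerate}

The proof in~\cite[Appendix~A]{CKP} answers Question~\ref{q:A}, using along the way that $Z$ is $\QQ$-factorial. It subdivides the dual polytope $P^*$, identifies the cells with faces of the polyhedron $Q_S$ of $Y_\omega$, finds the rays of the normal fan of $Q_S$, and then matches cones of that fan with faces of~$P$. The simplest proof that we know of is due to Prince~\cite[\S3]{Prince:cracked}, who takes $Z$ to be smooth and answers both questions. He too identifies the cells with faces of $Q_S$; he then computes the tangent cone of $Q_S$ above each vertex of $P^*$, projects it, and compares the semigroups chart by chart. For toric complete intersections, the embedding goes back to Doran--Harder~\cite{Doran--Harder}.

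In this paper we show that this local analysis can be dispensed with. Both $X_P$ and $Y_\omega$ are $\Proj$ of a semigroup ring, as we recall in~\S\ref{sec:scaffolding} and~\S\ref{sec:inversion}. In~\S\ref{sec:proof} we use a single identity twice: once to see that one semigroup maps to the other, and once to lift points back. No face, ray, or tangent cone of $Q_S$ is ever computed. The ingredients have precedents. Our lift is, for $\QQ$-factorial $Z$, the piecewise linear map $\iota$ of~\cite[Definition~A.8]{CKP}; the two uses of the identity correspond to steps in~\cite[Propositions~A.9 and~A.12]{CKP} and in Prince's proof; and Prince notes that $Q_S$ projects to $P^*$ in~\cite[\S2]{Prince:threefolds}. Passing to affine cones is also a familiar device, used for toric deformations by Ilten~\cite{Ilten} and Petracci~\cite{Petracci}. What we add is the observation that on the affine cones these two steps are the whole proof. They also give more: for smooth $Z$, the entire anticanonical ring of $X_P$ is a quotient of the graded ring of $Y_\omega$.

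The argument answers Question~\ref{q:A} positively for every shape. The answer to Question~\ref{q:B} depends on the shape, and if `embedding' is read as `closed immersion' then \cite[Theorem~5.5]{CKP} needs an extra hypothesis. Indeed in~\S\ref{sec:examples} we give a scaffolding with shape $\PP(1,1,2)$ for which $X_P$ is not isomorphic to any closed subvariety of $Y_\omega$. The hypothesis that we use is weaker than smoothness, and we prove in~\S\ref{sec:sharp} that it is the weakest possible hypothesis on $Z$.

\section{Scaffolding}\label{sec:scaffolding}

We work over $\CC$. Let $N$ be a lattice with dual $M$, and let $P\subset N_\QQ$ be a Fano polytope, so that the origin is in the interior of $P$ and the vertices of $P$ are primitive lattice points. The toric variety $X_P$ is defined by the spanning fan of $P$, which is the normal fan of
\[
P^*=\{m\in M_\QQ\mid \langle m,n\rangle\geq-1\text{ for all }n\in P\}.
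\]

Fix dual splittings $N=\bar N\oplus N_U$ and $M=\bar M\oplus M_U$. A \emph{shape} is a projective toric variety $Z$ with fan $\Sigma_Z$ in $\bar M$, such that the primitive ray generators $b_1,\ldots,b_z$ span the lattice $\bar M$. Write $\Delta_1,\ldots,\Delta_z$ for the corresponding prime divisors. The polytope of a divisor $D=\sum_j d_j\Delta_j$, where $d_j\in\ZZ$, is
\[
P_D=\{p\in\bar N_\QQ\mid \langle b_j,p\rangle+d_j\geq0\text{ for all }j\}.
\]

\begin{dfn}[{\cite[Definition~3.1]{CKP}}]
A \emph{scaffolding} of $P$ with shape $Z$ is a finite set $S$ of \emph{struts} $s=(D_s,\chi_s)$, each consisting of a nef $\QQ$-Cartier divisor $D_s=\sum_j d_{s,j}\Delta_j$ and a vector $\chi_s\in N_U$, such that
\[
P=\conv\bigcup_{s\in S}\big(P_{D_s}+\chi_s\big).
\]
\end{dfn}

We use two textbook facts. The first is that if $D=\sum_jd_j\Delta_j$ is nef and $\sigma$ is a cone of $\Sigma_Z$, then
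\begin{equation}\label{eq:nef}
\text{there exists $p\in P_D$ such that $\langle b_j,p\rangle+d_j=0$ for all $b_j\in\sigma$.}
\end{equation}
This is~\cite[Theorems~6.1.7 and~6.3.12]{CLS}, applied to a Cartier multiple of $D$.

For the second, let $L$ be a lattice, let $Q\subset L_\QQ$ be a full-dimensional rational polyhedron containing no line, and let $C(Q)\subset L_\QQ\oplus\QQ$ be the closed cone over $Q\times\{1\}$. Grade the ring $\CC[C(Q)\cap(L\oplus\ZZ)]$ by the last co-ordinate. Then $\Proj$ of this ring is the toric variety with character lattice $L$ defined by the normal fan of $Q$. This is~\cite[Theorem~7.1.13]{CLS}, applied to a dilate of $Q$ with integral vertices. In particular $X_P=\Proj B$, where
\[
B=\CC[C(P^*)\cap(M\oplus\ZZ)],\qquad
C(P^*)=\{(m,k)\mid k+\langle m,n\rangle\geq0\text{ for all }n\in P\}.
\]
Here $B=\bigoplus_{k\geq0}H^0(X_P,-kK_{X_P})$ is the anticanonical ring of $X_P$.

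\section{Laurent Inversion}\label{sec:inversion}

In this section we recall the ambient space, write out its graded ring, and state the theorem. As in~\cite[Remark~3.3]{CKP} we suppose that $S$ contains struts $(0,e_1),\ldots,(0,e_u)$, where $e_1,\ldots,e_u$ is a basis of $N_U$. Number the other struts $1,\ldots,r$, and write $\chi_i=\sum_l\chi_{i,l}e_l$.

\begin{algorithm}[{\cite[Algorithm~5.1]{CKP}}]\label{alg}
Take variables $y_s$ for $s\in S$, with those for $(0,e_1),\ldots,(0,e_u)$ listed last, followed by variables $x_1,\ldots,x_z$. Give them weights in $\ZZ^r$ equal to the columns of the matrix\footnote{The minus sign is missing from the statement of the algorithm in~\cite{CKP}, but is present in the examples there. The misprint is pointed out in~\cite{Heuberger}.}
\[
\cM=\Big(\ I_r\ \Big|\ (-\chi_{i,l})\ \Big|\ (d_{i,j})\ \Big),
\]
and let $\omega$ be the weight of $\prod_{s}y_s$. The ambient space is the GIT quotient
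\[
Y_\omega=\CC^{|S|+z}/\!\!/_{\!\omega}(\CC^\times)^r=\Proj A,\qquad A=\bigoplus_{k\geq0}A_k,
\]
where $A_k$ is spanned by the monomials $y^cx^a$ of weight $k\omega$.
\end{algorithm}

Let us list these monomials. Given $y^cx^a$ and $k$, define $\mu\in M_U$ by $\langle\mu,e_l\rangle=c_{(0,e_l)}-k$. The $i$th component of the weight of $y^cx^a/\prod_sy_s^k$ is then $c_i-k-\langle\mu,\chi_i\rangle+\sum_ja_jd_{i,j}$. So $y^cx^a$ has weight $k\omega$ if and only if, for every $s\in S$, the exponent $c_s$ is equal to
\[
c_s(a,\mu,k):=k+\langle\mu,\chi_s\rangle-\sum_{j=1}^z a_jd_{s,j}.
\]
Thus, setting $\tM=\ZZ^z\oplus M_U$, we have $A=\CC[C(Q_S)\cap(\tM\oplus\ZZ)]$, where
\[
C(Q_S)=\{(a,\mu,k)\mid k\geq0,\ a_j\geq0\text{ for all }j,\ c_s(a,\mu,k)\geq0\text{ for all }s\}
\]
and $Q_S\subset\tM_\QQ$ is the slice of this cone at $k=1$. This is the polyhedron of~\cite[Definition~A.1]{CKP}. It is full-dimensional, as it contains all small $(a,\mu)$ with $a\geq0$, and it contains no line, as $a_j\geq 0$ and $\langle\mu,e_l\rangle\geq-1$ on it. Hence the fan of $Y_\omega$ is the normal fan of $Q_S$, in the lattice $\tN=\ZZ^z\oplus N_U$.

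The lattices of $X_P$ and $Y_\omega$ are related by the mutually dual maps
\begin{align*}
\theta&\colon N\to\tN, & \theta(\bar n,\chi)&=\big(\langle b_1,\bar n\rangle,\ldots,\langle b_z,\bar n\rangle,\chi\big),\\
\pi&\colon\tM\to M, & \pi(a,\mu)&=\big(\textstyle\sum_ja_jb_j,\ \mu\big).
\end{align*}
Since the $b_j$ span $\bar M$, the map $\pi$ is surjective, and so $\theta$ embeds the dense torus $T_N$ of $X_P$ as a subtorus of the dense torus of $Y_\omega$.

\begin{dfn}
The shape $Z$ is \emph{ray-generated} if each element of $\bar M$ is a non-negative integer combination of the ray generators of some cone of $\Sigma_Z$.
\end{dfn}

\noindent Every smooth shape is ray-generated.

\begin{thm}\label{thm:embedding}
Let $S$ be a scaffolding of a Fano polytope $P$, with arbitrary shape $Z$.
\begin{enumerate}
\item The pullback along $\theta$ of the fan of $Y_\omega$ is the spanning fan of $P$.\label{it:fan}
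\item The embedding of tori given by $\theta$ extends to a toric morphism $\varphi\colon X_P\to Y_\omega$, which is the normalisation of the closure of $T_N$ in $Y_\omega$.\label{it:finite}
\item If $Z$ is smooth, or more generally ray-generated, then $\varphi$ is a closed immersion, induced by a surjection of graded rings $A\to B$.\label{it:closed}
\end{enumerate}
\end{thm}

\section{The Proof of Theorem~\ref{thm:embedding}}\label{sec:proof}

\begin{lem}\label{lem:onto}
The map $\pi\times\mathrm{id}$ sends $C(Q_S)$ onto $C(P^*)$. If $Z$ is ray-generated then it sends the lattice points of $C(Q_S)$ onto the lattice points of $C(P^*)$.
\end{lem}

\begin{proof}
If $m=\pi(a,\mu)$ then, for every $k$, every $s\in S$, and every $p\in P_{D_s}$, the definition of $c_s$ gives
\begin{equation}\label{eq:identity}
k+\langle m,p+\chi_s\rangle=c_s(a,\mu,k)+\sum_{j=1}^z a_j\big(\langle b_j,p\rangle+d_{s,j}\big).
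\end{equation}
For $(a,\mu,k)\in C(Q_S)$ each term on the right is non-negative. The points $p+\chi_s$ have convex hull $P$, so $(m,k)\in C(P^*)$.

Conversely, let $(m,k)\in C(P^*)$ with $m=(\bar m,\mu)$. As $\Sigma_Z$ is complete we can write $\bar m=\sum_ja_jb_j$, where $a_j\geq0$ and only the generators of a single cone $\sigma$ occur. If $Z$ is ray-generated and $m\in M$ then we can take the $a_j$ to be integers. Given $s\in S$, choose $p\in P_{D_s}$ as in~\eqref{eq:nef}. The sum in~\eqref{eq:identity} vanishes, and the left-hand side is non-negative because $p+\chi_s\in P$. So $c_s(a,\mu,k)\geq0$ for all $s$, and $(a,\mu,k)\in C(Q_S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
By Lemma~\ref{lem:onto}, $\pi\times\mathrm{id}$ defines a homomorphism of graded rings $\psi\colon A\to B$. On the dense tori, the induced map from $\Proj B$ to $\Proj A$ pulls back characters by $\pi$, so it is the embedding given by $\theta$. If $Z$ is ray-generated then $\psi$ is surjective, and therefore defines a closed immersion. This proves~(\ref{it:closed}).

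For arbitrary $Z$, clearing denominators in Lemma~\ref{lem:onto} shows that each monomial of $B$ has a power in $\psi(A)$. Since $B$ is generated by finitely many monomials it is a finite $A$-module, and so $\psi$ defines a finite morphism $\varphi$ on the whole of $X_P$. The image of $\varphi$ is the closure of $T_N$, the map to the image is birational, and $X_P$ is normal. This proves~(\ref{it:finite}).

The normal fan of a polyhedron $Q$ consists of the cones $\sigma_q=\{n\mid\langle q'-q,n\rangle\geq0\text{ for all }q'\in Q\}$, for $q\in Q$. Lemma~\ref{lem:onto} with $k=1$ says that $\pi(Q_S)=P^*$. As $\theta$ is dual to $\pi$, it follows that $\theta^{-1}(\sigma_q)=\sigma_{\pi(q)}$ for all $q\in Q_S$, and that every cone of the normal fan of $P^*$ arises in this way (cf.~\cite[Lemma~7.11]{Ziegler}). This proves~(\ref{it:fan}).
\end{proof}

\begin{rem}
The struts $(0,e_l)$ serve only to put the weight matrix in the form above. Without them one defines the ambient space by the normal fan of $Q_S$, as in~\cite{Prince:cracked}. This polyhedron still contains no line, because the $\chi_s$ span $N_U\otimes\QQ$, and the proof is unchanged.
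\end{rem}

\section{Examples}\label{sec:examples}

The proof is now complete. The rest of the paper explains why part~(\ref{it:closed}) carries a hypothesis. We start with two scaffoldings of the triangle $P$ with vertices $(-1,-1)$, $(1,-1)$, and $(-1,3)$. In both of them $N_U=0$, and there is one strut, given by the toric boundary of $Z$.

\begin{eg}[$dP_4$, smooth shape]\label{eg:smooth}
Let $Z=\FF_2$, with ray generators
\[
b_1=(1,0),\qquad b_2=(0,1),\qquad b_3=(-2,-1),\qquad b_4=(-1,0).
\]
This scaffolding appears in~\cite[\S12]{CKP}. We have $\cM=(1\mid1\ 1\ 1\ 1)$ and $\omega=1$, so $Y_\omega=\PP^4$. The map $\psi$ sends $y$ and $x_j$ to the degree-one monomials of $B$ given by the points $0$ and $b_j$ of $P^*$. Theorem~\ref{thm:embedding} identifies $X_P$ with the quartic del~Pezzo surface
\[
x_1x_4=y^2,\qquad x_2x_3=x_4^2.
\]
\end{eg}

\begin{eg}[$dP_4$, singular shape]\label{eg:singular}
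Now let $Z=\PP(1,1,2)$, with ray generators $b_1$, $b_2$, $b_3$ as above. These span $\ZZ^2$, and the toric boundary is an ample Cartier divisor with polytope $P$, so we again have a scaffolding. The shape is $\QQ$-factorial, but the vector $b_4=\frac12(b_2+b_3)$ shows that it is not ray-generated. Here $\cM=(1\mid1\ 1\ 1)$ and $Y_\omega=\PP^3$, and $\varphi$ is obtained from Example~\ref{eg:smooth} by forgetting $x_4$. Its image is the non-normal surface
\[
x_1^2x_2x_3=y^4,
\]
and it maps the conic $\{x_1=y=0\}\subset X_P$ two-to-one onto a line.

No other map does better. A normal surface of degree $d$ in $\PP^3$ has $-K=\cO(4-d)$, so if $-K$ is ample then $K^2=d(4-d)^2\in\{9,8,3\}$. But $K_{X_P}^2=4$. Thus there is no closed immersion of $X_P$ into $Y_\omega$.
\end{eg}

\begin{rem}
If the divisors $D_s$ of a scaffolding are Cartier, then pulling them back to a projective toric resolution of $Z$ leaves their polytopes unchanged. This gives a scaffolding of $P$ with smooth shape, and hence a closed immersion of $X_P$ into the new ambient space. Example~\ref{eg:smooth} arises from Example~\ref{eg:singular} in this way.
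\end{rem}

\section{Beyond Smooth Shapes}\label{sec:sharp}

Some singular shapes are ray-generated, such as the quadric threefold with one node. We finish by showing that every shape that is not ray-generated has a scaffolding for which $\varphi$ fails to be a closed immersion.

\begin{pro}
Let $Z$ be a shape. The morphism $\varphi$ is a closed immersion for all scaffoldings of Fano polytopes with shape $Z$ if and only if $Z$ is ray-generated.
\end{pro}

\begin{proof}
One direction is Theorem~\ref{thm:embedding}(\ref{it:closed}). For the other, choose an ample Cartier divisor $D=\sum_jd_j\Delta_j$ with the origin in the interior of $P_D$, so that each $d_j>0$. Take $N_U=\ZZ$ and $S=\{(D,-1),(0,1)\}$. This is a scaffolding of the pyramid $P$ with base $F=P_D\times\{-1\}$ and apex $(0,1)$, which is a Fano polytope. Algorithm~\ref{alg} gives $\omega=2$ and $Y_\omega=\PP(1,1,d_1,\ldots,d_z)$, with co-ordinates $y_1,y_2,x_1,\ldots,x_z$.

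The monomial $\psi(y_2^2)$ is given by the vertex $(0,1)$ of $P^*$, which is dual to $F$. So the preimage of the chart $\{y_2\neq0\}\cong\CC^{z+1}$ is $\Spec\CC[\Gamma]$, where $\Gamma$ is the semigroup of elements of $M$ that are non-negative on $F$. The co-ordinates $y_1/y_2$ and $x_j/y_2^{d_j}$ on this chart pull back to the elements $(0,-1)$ and $(b_j,-d_j)$ of $\Gamma$. If $\varphi$ is a closed immersion then these elements generate $\Gamma$.

Given $\bar m\in\bar M$, let $p\in\bar N$ be a vertex of $P_D$ at which $\bar m$ attains its minimum. Then $(\bar m,\langle\bar m,p\rangle)$ lies in $\Gamma$ and vanishes at $(p,-1)\in F$. It is therefore a sum of generators that vanish at $(p,-1)$, and these are the $(b_j,-d_j)$ with $\langle b_j,p\rangle+d_j=0$. Since $D$ is ample, the $b_j$ in question are the ray generators of the cone of $\Sigma_Z$ that corresponds to $p$. Hence $Z$ is ray-generated.
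\end{proof}

\begin{thebibliography}{99}

\bibitem{Cavey--Prince}
D.~Cavey and T.~Prince.
Del Pezzo surfaces with a single $1/k(1,1)$ singularity.
arXiv:1707.09213.

\bibitem{CCGGK}
T.~Coates, A.~Corti, S.~Galkin, V.~Golyshev, and A.~Kasprzyk.
Mirror symmetry and Fano manifolds.
In \emph{European Congress of Mathematics (Krak\'ow, 2012)}, pages 285--300. Eur. Math. Soc., 2013.

\bibitem{CKP}
T.~Coates, A.~Kasprzyk, and T.~Prince.
Laurent inversion.
\emph{Pure Appl. Math. Q.}, 15(4):1135--1179, 2019. arXiv:1707.05842.

\bibitem{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck.
\emph{Toric Varieties}. Graduate Studies in Mathematics 124. Amer. Math. Soc., 2011.

\bibitem{Doran--Harder}
C.~F. Doran and A.~Harder.
Toric degenerations and Laurent polynomials related to Givental's Landau--Ginzburg models.
\emph{Canad. J. Math.}, 68(4):784--815, 2016.

\bibitem{Heuberger}
L.~Heuberger.
$\QQ$-Fano threefolds and Laurent inversion.
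arXiv:2202.04184.

\bibitem{Ilten}
N.~O. Ilten.
Mutations of Laurent polynomials and flat families with toric fibers.
\emph{SIGMA}, 8:Paper 047, 2012.

\bibitem{Petracci}
A.~Petracci.
Homogeneous deformations of toric pairs.
arXiv:1801.05732.

\bibitem{Prince:cracked}
T.~Prince.
Cracked polytopes and Fano toric complete intersections.
\emph{Manuscripta Math.}, 163(1--2):165--183, 2020. arXiv:1808.04590.

\bibitem{Prince:threefolds}
T.~Prince.
From cracked polytopes to Fano threefolds.
arXiv:1904.01077.

\bibitem{Ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}. Graduate Texts in Mathematics 152. Springer, 1995.

\end{thebibliography}
\end{document}
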